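\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}

\begin{document}

\title{Gaussian Z-Interference Channel with a Relay Link:\\
A Short Proof by Successive Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Zhou and Yu on the
Gaussian Z-interference channel in which the interference-free receiver has a
rate-limited link to the interfered receiver. One scheme, in which each
receiver peels off single-user codewords, yields their achievable region under
weak interference and the capacity region under strong and very strong
interference. The only coding theorem needed is the point-to-point one, and its
proof is included. No multiple-access or relay capacity region,
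Fourier-Motzkin elimination, convexity argument or time-sharing is used. For a
link in the opposite direction, the same scheme combined with
compress-and-forward recovers all their achievable regions with one parameter
fewer. Their capacity claim for the strong interference regime of that second
channel is shown to be false.
\end{abstract}

\section{Introduction}

In a Z-interference channel, two transmitter-receiver pairs share a medium, and
only one receiver hears the other pair's transmitter. Zhou and Yu \cite{ZY}
asked what is gained by joining the receivers with a noiseless one-way link of
rate $R_0$. They call the channel Type I if the link points to the interfered
receiver, and Type II if it points away from it.

Their main theorem \cite[Theorem 1]{ZY} concerns the Type I channel. It gives
an achievable region under weak interference and the capacity region under
strong and very strong interference. Their proof combines a multiple-access
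region with a multiple-access relay region, applies Fourier-Motzkin
elimination, computes the union of the resulting pentagons in two cases, and
checks convexity. The converse also has two cases, one of which uses the
capacity of a deterministic relay channel.

This paper proves the whole theorem directly. Each user sends two layers, and
each receiver decodes one layer at a time. The rates at a receiver telescope,
and the link simply adds $R_0$ to one of them. This gives a two-parameter
family of rate pairs, (\ref{pair}) below. Varying the power split of user 2
traces the weak interference region. Varying the power split of user 1 traces
the slanted edge of the strong interference region. The converse consists of
two single-user bounds and one use of the chain rule.

The other three theorems of \cite{ZY} are then obtained quickly, with one
exception. The region given in \cite[Theorem 3]{ZY} for the Type II channel
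under strong interference is achievable, but it is not the capacity region. We
exhibit rate pairs outside it. We know of no earlier mention of this error.

\subsection{Related Work}

The ingredients used here are classical; the simplification lies in how they
are combined. Common and private layers are due to Carleial \cite{Carleial},
who decoded them successively, and were decoded jointly by Han and Kobayashi
\cite{HK}. Splitting one user to reach the slanted edge of a multiple-access
region is the method of Rimoldi and Urbanke \cite{RU}. In general interference
channels, successive decoding can fall short of joint decoding, because one set
of layer rates must suit two receivers \cite{Zhao,FS}. That obstacle is absent
here, since only one layer is decoded twice.

Sending part of a decoded message over the link is the relay strategy of
\cite{ZY}. It also appears for broadcast channels \cite{DS,LSW} and for
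deterministic Z-interference channels \cite{LGK}. Other studies of Gaussian
interference channels with receiver cooperation include \cite{DOS,WT}. The
closest alternative proof that we know is that of Farsani and Khandani
\cite[Theorem 5 and Corollary 4]{FK}. It covers only the case in which the
cross gain is at least the interferer's direct gain. It uses joint decoding and
a general outer bound with two auxiliary random variables.

Our converse is Sato's strong interference argument \cite{Sato}, in the mutual
information form of Costa and El Gamal \cite{CE}. The link is removed from it
at a cost of $nR_0$ bits, as in the proof of \cite[Theorem 2]{ZY}.
Lemma~\ref{lem} is standard. Its proof uses Shannon's threshold decoder
\cite{Shannon}, and the fact that only the power of the noise matters is due to
Lapidoth \cite{Lapidoth}.

\subsection{Outline of the Paper}

Section II proves the main theorem and deduces the asymptotic sum capacity of
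the Type I channel. Section III treats the Type II channel and gives the
counterexample, and Section IV summarizes. Theorems are numbered as in
\cite{ZY}. The proof of Theorem~\ref{thm1} uses only Section II-B and
Appendix A.

\section{Gaussian Z-Interference Channel with a Relay Link: Type I}

\subsection{Channel Model and Notations}

Over a block of length $n$, the receivers observe the real vectors
\begin{equation}
Y_1=h_{11}X_1+h_{21}X_2+Z_1,\qquad Y_2=h_{22}X_2+Z_2 .
\end{equation}
The noise entries are independent and Gaussian, and we scale their variance to
$1$. The inputs encode independent uniform messages of rates $R_1$ and $R_2$,
with power constraints $P_1$ and $P_2$. Our codes meet these constraints for
every codeword, and our converses need them only on average.

In the Type I channel, receiver 2 decodes from $Y_2$. It also sends a function
$V$ of $Y_2$, taking at most $2^{nR_0}$ values, to receiver 1, which decodes
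from $(Y_1,V)$. A rate pair is achievable if it is a limit of rate pairs that
admit codes with vanishing average error probability. The capacity region is
the set of achievable pairs, and $C_{sum}(R_0)$ is its largest sum rate. Rates
are nonnegative, and the rounding of $nR$ to an integer is ignored.

Following \cite{ZY}, write
\[
\SNR_1=h_{11}^2P_1,\qquad \SNR_2=h_{22}^2P_2,\qquad \INR_2=h_{21}^2P_2,\qquad
\gamma(x)=\tfrac12\log(1+x),
\]
with logarithms to base 2, $\overline{\beta}=1-\beta$ and
$(x)^+=\max\{x,0\}$.

\subsection{Achievable Rate Region}

\begin{theo}[Zhou and Yu]\label{thm1}
Consider the Type I channel, and let
\[
\INR_2^*=\left((1+\SNR_1)\left(2^{-2R_0}(1+\SNR_2)-1\right)\right)^+ .
\]
\begin{enumerate}
\item[(a)] Weak interference. If $\INR_2<\min\{\SNR_2,\INR_2^*\}$, then for
every $\beta\in[0,1]$ all pairs with
\begin{equation}\label{weak}
\begin{aligned}
R_1&\le\gamma\left(\frac{\SNR_1}{1+\beta\INR_2}\right),\\
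R_2&\le\min\left\{\gamma(\SNR_2),\ \gamma(\beta\SNR_2)
+\gamma\left(\frac{\overline{\beta}\INR_2}{1+\SNR_1+\beta\INR_2}\right)
+R_0\right\}
\end{aligned}
\end{equation}
are achievable.
\item[(b)] Strong interference. If
$\min\{\SNR_2,\INR_2^*\}\le\INR_2<\INR_2^*$, the capacity region is
\begin{equation}\label{strong}
R_1\le\gamma(\SNR_1),\qquad R_2\le\gamma(\SNR_2),\qquad
R_1+R_2\le\gamma(\SNR_1+\INR_2)+R_0 .
\end{equation}
\item[(c)] Very strong interference. If $\INR_2\ge\INR_2^*$, the capacity
region is
\begin{equation}\label{verystrong}
R_1\le\gamma(\SNR_1),\qquad R_2\le\gamma(\SNR_2).
\end{equation}
\end{enumerate}
\end{theo}

The only tool is point-to-point random coding, in the following form, which is
proved in Appendix A. Say that a random vector $z$ of length $n$ has
\emph{power at most $q$} if $\Pr\{\|z\|^2>n(q+\epsilon)\}\to0$ as
$n\to\infty$, for every $\epsilon>0$.

\begin{lemma}\label{lem}
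Let $y=x(m)+z$, where $z$ has power at most $q$, and the codebook
$x(1),\dots,x(2^{nR})$ has i.i.d.\ $\mathcal N(0,p)$ entries and is independent
of $(m,z)$. Then $y$ has power at most $p+q$. If $q>0$, $r\ge0$ and
$R<\gamma(p/q)+r$, then $m$ can be recovered, with vanishing error probability,
from $y$ and the first $n\min\{r,R\}$ bits of $m$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm1}]
\emph{The scheme.} Fix $\theta,\beta\in[0,1]$. Each user splits its message
into two parts, and they send $X_1=A+B$ and $X_2=W+U$. The layers $A,B,W,U$
come from independent i.i.d.\ Gaussian codebooks with variances
$\overline{\theta}P_1$, $\theta P_1$, $\overline{\beta}P_2$, $\beta P_2$.

Receiver 2 decodes $W$, subtracts it, and decodes $U$. It sends the first
$nR_0$ bits of the index of $W$ over the link, or the whole index if that is
shorter. Receiver 1 decodes and subtracts $A$, $W$, $B$, in this order. The
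table lists, for each step, the received power $p$ of the layer and the power
$q$ of everything else that has not yet been subtracted.
\[
\begin{array}{c|c|l|l}
\text{receiver}&\text{layer}&p&q\\ \hline
2&W&\overline{\beta}\SNR_2&1+\beta\SNR_2\\
2&U&\beta\SNR_2&1\\ \hline
1&A&\overline{\theta}\SNR_1&1+\theta\SNR_1+\INR_2\\
1&W&\overline{\beta}\INR_2&1+\theta\SNR_1+\beta\INR_2\\
1&B&\theta\SNR_1&1+\beta\INR_2
\end{array}
\]
At each receiver the numbers $\gamma(p/q)=\frac12\log\frac{p+q}{q}$ telescope.
At receiver 2 they sum to $\gamma(\SNR_2)$. At receiver 1 they sum to $L$, of
which $W$ contributes $T(\theta)$, where
\begin{equation}\label{LT}
L=\gamma\left(\frac{\SNR_1+\overline{\beta}\INR_2}{1+\beta\INR_2}\right),
\qquad
T(\theta)=\gamma\left(\frac{\overline{\beta}\INR_2}
{1+\theta\SNR_1+\beta\INR_2}\right).
\end{equation}
Give each of $A,B,U$ the rate $\gamma(p/q)$ of its row. Give $W$ the rate
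$\min\{\gamma(\SNR_2)-\gamma(\beta\SNR_2),\,T(\theta)+R_0\}$. The totals are
\begin{equation}\label{pair}
\boxed{\;R_1=L-T(\theta),\qquad
R_2=\min\left\{\gamma(\SNR_2),\ \gamma(\beta\SNR_2)+T(\theta)+R_0\right\}.\;}
\end{equation}

This pair is achievable. Lower each positive layer rate slightly; a layer of
rate zero needs no decoding. By considering the first step that fails, we may
analyze each step with the true earlier codewords subtracted and the true link
bits supplied. What remains besides the current layer is then independent of
its codebook and has power at most $q$. So Lemma~\ref{lem} applies, with
$r=R_0$ for $W$ at receiver 1 and $r=0$ otherwise. To meet the power
constraints, generate the codebooks with slightly smaller $P_1,P_2$, and let a
transmitter send zero in the event, of vanishing probability, that its signal
has too much energy. Some fixed choice of codebooks is at least as good as the
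average. The rates are continuous in $P_1,P_2$, so (\ref{pair}) follows.

\emph{Achievability in (a).} For $\theta=1$, the pair (\ref{pair}) is the
corner of the rectangle (\ref{weak}).

\emph{Achievability in (c).} The condition $\INR_2\ge\INR_2^*$ is equivalent to
$\gamma(\INR_2/(1+\SNR_1))+R_0\ge\gamma(\SNR_2)$. So for $\theta=1$ and
$\beta=0$, the pair (\ref{pair}) is the corner of (\ref{verystrong}).

\emph{Achievability in (b).} Here $\INR_2\ge\SNR_2$. Take $\beta=0$, so that
$L=\gamma(\SNR_1+\INR_2)$, and $T(\theta)$ moves continuously from
$T(0)=\gamma(\INR_2)$ down to $T(1)=L-\gamma(\SNR_1)$. Let $(R_1,R_2)$ satisfy
(\ref{strong}). Since $L-R_1\ge T(1)$, we can choose $\theta$ with
\begin{equation}\label{choice}
T(\theta)=\min\{T(0),\,L-R_1\}.
\end{equation}
Then $R_1\le L-T(\theta)$. Also $R_2\le T(\theta)+R_0$, because
$R_2\le\gamma(\SNR_2)\le T(0)$ and $R_2\le L-R_1+R_0$. Hence (\ref{pair})
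dominates $(R_1,R_2)$.

\emph{Converse.} By Fano's inequality,
\[
nR_1\le I(X_1;Y_1,V)+o(n),\qquad nR_2\le I(X_2;Y_2)+o(n).
\]
The second bound gives $R_2\le\gamma(\SNR_2)$. The pair $(Y_1,V)$ is a function
of $h_{11}X_1+Z_1$ and of $(X_2,Z_2)$, and the latter is independent of
$(X_1,Z_1)$. So the first bound gives $R_1\le\gamma(\SNR_1)$. This proves (c).

For (b), put $\tilde Y=h_{21}X_2+Z_1$. We have
$I(X_1;Y_1,V)\le I(X_1;Y_1)+nR_0$. The chain rule and the Gaussian maximum
entropy bound give
\begin{equation}\label{chain}
I(X_1;Y_1)+I(X_2;\tilde Y)=I(X_1,X_2;Y_1)\le n\gamma(\SNR_1+\INR_2).
\end{equation}
Therefore
\begin{equation}\label{sum}
n(R_1+R_2)\le n\gamma(\SNR_1+\INR_2)+nR_0
+\big[I(X_2;Y_2)-I(X_2;\tilde Y)\big]+o(n).
\end{equation}
If $\INR_2\ge\SNR_2$, the channel from $X_2$ to $Y_2$ can be simulated by
scaling $\tilde Y$ and adding independent noise. The bracket is then at most
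zero, which proves (b).
\end{IEEEproof}

The proof shows that (\ref{weak}) is achievable for all channel parameters, and
that (\ref{strong}) is the capacity region whenever $\INR_2\ge\SNR_2$.

\subsection{Numerical Example}

The role of $\theta$ can be seen for $\SNR_1=\SNR_2=15$, $\INR_2=48$ and
$R_0=\frac12$, which lie in the strong regime. The slanted edge of
(\ref{strong}) joins $(2,1.5)$ to $(1.5,2)$. With $\beta=0$ and user 1 unsplit,
the two decoding orders are $\theta=1$ and $\theta=0$. They give $(2,1.5)$ and
about $(0.19,2)$, and time-sharing between these points misses $(1.5,2)$. The
split $\theta=41/105$ gives $T(\theta)=1.5$ and attains that corner.

\subsection{Asymptotic Sum Capacity}

\begin{theo}[Zhou and Yu]\label{thm2}
In the Type I channel, let $\SNR_1,\SNR_2,\INR_2\to\infty$ with fixed ratios
and $\INR_2\le\SNR_2$. For every fixed $R_0$,
\[
C_{sum}(R_0)=C_{sum}(0)+R_0+o(1).
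\]
\end{theo}

\begin{IEEEproof}
Put $G=\gamma(\SNR_1+\INR_2)+\frac12\log(\SNR_2/\INR_2)$. It suffices to show
that $C_{sum}(R_0)=G+R_0+o(1)$ for every fixed $R_0\ge0$.

The bracket in (\ref{sum}) equals $h(Y_2)-h(\tilde Y)$. Now $\tilde Y$ is
distributed as $(h_{21}/h_{22})Y_2$ plus independent noise, so
$h(\tilde Y)\ge h(Y_2)+\frac n2\log(\INR_2/\SNR_2)$. Thus
$C_{sum}(R_0)\le G+R_0$.

For $\theta=1$, the sum of the rates in (\ref{pair}) is the smaller of
\[
\gamma\left(\frac{\SNR_1}{1+\beta\INR_2}\right)+\gamma(\SNR_2)
\quad\text{and}\quad
\gamma(\SNR_1+\INR_2)-\gamma(\beta\INR_2)+\gamma(\beta\SNR_2)+R_0 .
\]
For fixed $\beta>0$, the second quantity is $G+R_0+o(1)$. The first is
\[
G+\gamma\left(\frac{\SNR_1}{\beta\INR_2}\right)
-\gamma\left(\frac{\SNR_1}{\INR_2}\right)+o(1),
\]
which is at least $G+R_0+o(1)$ if $\beta$ is fixed small enough.
\end{IEEEproof}

\section{Gaussian Z-Interference Channel with a Relay Link: Type II}

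\subsection{Achievable Rate Region}

Now $V$ is a function of $Y_1$ with at most $2^{nR_0}$ values. Receiver 1
decodes from $Y_1$, and receiver 2 from $(Y_2,V)$. We keep the four layers.
As in \cite{ZY}, a part $R_b$ of the link carries bits of the index of $W$,
and a part $R_a$ describes receiver 1's noisy view of $U$. Define
\begin{gather*}
\delta(\beta,R)=\gamma\left(\frac{\beta(2^{2R}-1)\INR_2}
{2^{2R}(1+\beta\SNR_2)+\beta\INR_2}\right),\\
\INR_2^\dagger=2^{2R_0}(1+\SNR_2)-1,\qquad
\INR_2^\ddagger=(1+\SNR_1)\INR_2^\dagger .
\end{gather*}

\begin{theo}\label{thm3}
For the Type II channel, the convex hull of the pentagons
\begin{equation}\label{pent}
\begin{aligned}
R_1&\le\gamma\left(\frac{\SNR_1}{1+\beta\INR_2}\right),\\
R_2&\le\min\left\{\gamma(\SNR_2)+R_b,\ \gamma(\beta\SNR_2)
+\gamma\left(\frac{\overline{\beta}\INR_2}{1+\beta\INR_2}\right)\right\}
+\delta(\beta,R_a),\\
R_1+R_2&\le\gamma(\beta\SNR_2)
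+\gamma\left(\frac{\SNR_1+\overline{\beta}\INR_2}{1+\beta\INR_2}\right)
+\delta(\beta,R_a),
\end{aligned}
\end{equation}
over $\beta\in[0,1]$ and $R_a+R_b\le R_0$, is achievable. Moreover:
\begin{enumerate}
\item[(a)] If $\INR_2\le\SNR_2$, then for every $\beta\in[0,1]$ the rectangle
\[
R_1\le\gamma\left(\frac{\SNR_1}{1+\beta\INR_2}\right),\qquad
R_2\le\gamma(\beta\SNR_2)
+\gamma\left(\frac{\overline{\beta}\INR_2}{1+\SNR_1+\beta\INR_2}\right)
+\delta(\beta,R_0)
\]
is achievable.
\item[(b)] Every pentagon $\mathcal R_{\alpha,\beta}(R_a,R_b)$ used in
\cite[Theorem 3]{ZY} for the moderately strong regime
$\SNR_2\le\INR_2\le\INR_2^\dagger$ is one of the pentagons (\ref{pent}). The
parameter $\alpha$ is thus unnecessary.
\item[(c)] If $\INR_2\ge\INR_2^\dagger$, the following region is achievable:
\begin{equation}\label{claimed}
R_1\le\gamma(\SNR_1),\qquad R_2\le\gamma(\SNR_2)+R_0,\qquad
R_1+R_2\le\gamma(\SNR_1+\INR_2).
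\end{equation}
\item[(d)] If $\INR_2\ge\INR_2^\ddagger$, the capacity region is
$R_1\le\gamma(\SNR_1)$, $R_2\le\gamma(\SNR_2)+R_0$.
\end{enumerate}
\end{theo}

The proof is in Appendix B. Theorem~\ref{thm3} contains every assertion of
\cite[Theorem 3]{ZY} except that (\ref{claimed}) is the capacity region for
$\INR_2^\dagger\le\INR_2\le\INR_2^\ddagger$. That assertion is false.

\subsection{Numerical Example}

Take $\SNR_1=2$, $\SNR_2=1$, $\INR_2=3$ and $R_0=\frac14$. Then
$\INR_2^\dagger\approx1.83$ and $\INR_2^\ddagger\approx5.49$, and
(\ref{claimed}) limits the sum rate to $\frac12\log6$.

By (\ref{pent}) with $\beta=0$, the pair $(\gamma(2),\gamma(1))$ attains this
sum without using the link. By (\ref{pent}) with $\beta=1$, a link of rate $2$
supports the sum rate
\[
\gamma(\tfrac12)+\gamma(1)+\delta(1,2)=\tfrac12\log\tfrac{48}{7}.
\]
The model, here as in \cite{ZY}, limits only the number of link bits per block.
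So we may use the second code for one eighth of the block and the first code
for the rest. The link rate is $\frac14$, and the sum rate is
\[
\tfrac12\log6+\tfrac1{16}\log\tfrac87>\tfrac12\log6 .
\]

The converse in \cite[Appendix D]{ZY} infers that $X_2$ can be decoded from
$\tilde Y$ because $R_2$ is below the capacity of that channel. This step
fails: a code whose rate is below the capacity of a channel need not be a good
code for it.

\subsection{Sum-Capacity Upper Bound}

The next theorem also shows that the example is not isolated. Its converse is
that of \cite{ZY}, written with (\ref{chain}).

\begin{theo}[Zhou and Yu]\label{thm4}
For the Type II channel, as $R_0\to\infty$, $C_{sum}(R_0)$ increases to
\[
C_{sum}(\infty)=\gamma(\SNR_1+\INR_2)
+\gamma\left(\frac{\SNR_2}{1+\INR_2}\right).
\]
If $\INR_2\le\SNR_2(1+\SNR_1)$, then $C_{sum}(\infty)-C_{sum}(0)\le\frac12$.
\end{theo}

\begin{IEEEproof}
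Giving $(X_1,Y_1)$ to receiver 2 shows that
$nR_2\le I(X_2;\tilde Y,Y_2)+o(n)$. By (\ref{chain}),
\[
n(R_1+R_2)\le n\gamma(\SNR_1+\INR_2)+I(X_2;Y_2\mid\tilde Y)+o(n).
\]
For $c=h_{21}h_{22}P_2/(1+\INR_2)$, the mean square of $Y_2-c\tilde Y$ per
entry is at most $1+\SNR_2/(1+\INR_2)$. Hence
\[
I(X_2;Y_2\mid\tilde Y)\le h(Y_2-c\tilde Y)-h(Z_2)
\le n\gamma\left(\frac{\SNR_2}{1+\INR_2}\right).
\]
In the other direction, (\ref{pent}) with $\beta=1$ and $R_a=R_0$ gives the sum
rate
\[
\gamma\left(\frac{\SNR_1}{1+\INR_2}\right)+\gamma(\SNR_2)+\delta(1,R_0).
\]
Since $\delta(1,R_0)\to\gamma(\INR_2/(1+\SNR_2))$, this tends to the stated
limit.

If $\INR_2\le\SNR_2$, the same sum rate at $R_0=0$ is within
$\gamma(\INR_2/(1+\SNR_2))\le\frac12$ of the limit. If
$\SNR_2\le\INR_2\le\SNR_2(1+\SNR_1)$, then (\ref{pent}) with $\beta=R_0=0$
attains $\gamma(\SNR_1+\INR_2)$, which is within
$\gamma(\SNR_2/(1+\INR_2))\le\frac12$ of it.
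\end{IEEEproof}

\begin{prop}\label{prop}
For the Type II channel with $R_0>0$, $\SNR_2>0$ and
$\INR_2<\INR_2^\ddagger$,
\[
C_{sum}(R_0)>\gamma(\SNR_1+\INR_2).
\]
\end{prop}

\begin{IEEEproof}
Put $t=\gamma(\INR_2/(1+\SNR_1))$ and $r=(t-\gamma(\SNR_2))^+$. The hypotheses
give $r<R_0$. By (\ref{pent}) with $\beta=0$, a link of rate $r$ supports the
pair $(\gamma(\SNR_1),t)$, whose sum is $\gamma(\SNR_1+\INR_2)$. By
Theorem~\ref{thm4}, some finite link rate $r'>R_0$ supports a strictly larger
sum. Time-share the two codes so that the average link rate is $R_0$.
\end{IEEEproof}

Thus, for positive $R_0$ and $\SNR_2$, the region (\ref{claimed}) is strictly
smaller than the capacity region throughout
$\INR_2^\dagger\le\INR_2<\INR_2^\ddagger$. By Theorem~\ref{thm4}, its sum rate
falls short by at most $\gamma(\SNR_2/(1+\INR_2))<\frac12$ bit. We do not
determine the exact capacity region in this regime.

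\section{Summary}

For the Type I channel, all three regimes of the theorem of Zhou and Yu come
from the single family (\ref{pair}), which needs only single-user codes and
successive subtraction. The converse follows from the single-user bounds and
(\ref{sum}). For the Type II channel, the same layers give all their achievable
regions. However, concentrating the link on a part of the block beats the
multiple-access sum rate, so their strong interference region for that channel
is only an inner bound.

\appendix

\subsection{Proof of Lemma~\ref{lem}}

Put $s=\|z\|^2/n$. Given $z$, the variable $\langle x(m),z\rangle/n$ is
$\mathcal N(0,ps/n)$, so it tends to zero in probability. With the law of large
numbers this gives $\|y\|^2/n=p+s+o(1)$ in probability, which proves the first
claim.

If $R\le r$, the decoder is given $m$. Otherwise $2^{n(R-r)}$ candidate indices
remain. Choose $R'$ with $R-r<R'<\gamma(p/q)$. Let $\phi_v$ be the density of
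$n$ independent $\mathcal N(0,v)$ variables, and accept a candidate $k$ if
\[
\phi_q(y-x(k))\ge2^{nR'}\phi_{p+q}(y).
\]
For $k\ne m$, the codeword $x(k)$ is independent of $y$, so
$\mathbb E[\phi_q(y-x(k))\mid y]=\phi_{p+q}(y)$. By Markov's inequality and the
union bound, some wrong candidate is accepted with probability at most
$2^{n(R-r-R')}\to0$. For $k=m$,
\[
\frac1n\log\frac{\phi_q(z)}{\phi_{p+q}(y)}
=\gamma(p/q)+\frac{\log e}{2}\cdot\frac{p(q-s)}{q(p+q)}+o(1).
\]
Since $z$ has power at most $q$, this exceeds $R'$ with probability tending to
one. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm3}}

As in \cite{ZY}, we use the compress-and-forward theorem
\cite[Theorem 6]{CG}, \cite[Section 16.7]{EK}, in the following form. A sender
transmits $U$ with power at most $\beta P_2$. A relay observes
$Y'=h_{21}U+Z_1$ and has a noiseless link of rate $R_a$ to a destination that
observes $Y=h_{22}U+Z_2$. Take scalar $U\sim\mathcal N(0,\beta P_2)$ and
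$\hat Y=Y'+E$, with independent $E\sim\mathcal N(0,v)$. If
$I(Y';\hat Y\mid Y)\le R_a$, then every rate below $I(U;Y,\hat Y)$ is
achievable.

With $k_0=\beta\INR_2/(1+\beta\SNR_2)$, the conditional variance of $Y'$ given
$Y$ is $1+k_0$. Hence
\[
I(Y';\hat Y\mid Y)=\gamma\left(\frac{1+k_0}{v}\right),\qquad
I(U;Y,\hat Y)=\gamma(\beta\SNR_2)+\gamma\left(\frac{k_0}{1+v}\right).
\]
Direct substitution shows that
\begin{equation}\label{cf}
R=\gamma\left(\frac{1+k_0}{v}\right)\quad\Longrightarrow\quad
\delta(\beta,R)=\gamma\left(\frac{k_0}{1+v}\right).
\end{equation}
So this relay channel supports the rate
$\gamma(\beta\SNR_2)+\delta(\beta,R_a)$. For $R_a=0$ this is the point-to-point
rate.

Use such a code for the layer $U$ in the scheme of Theorem~\ref{thm1}. The
steps that decode $A$, $B$ and $W$ are unaffected, since Lemma~\ref{lem} needs
only the power of $U$ and its independence from their codebooks. Receiver 1
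decodes $A,W,B$ without help and is left with $h_{21}U+Z_1$. It sends $nR_b$
bits of the index of $W$, and $nR_a$ bits as the relay for $U$. Receiver 2
decodes $W$ by Lemma~\ref{lem} with $r=R_b$, subtracts it, and decodes $U$.
Thus $W$ may have rate
$\min\{\gamma(\SNR_2)-\gamma(\beta\SNR_2)+R_b,\,T(\theta)\}$, and the pair
\begin{equation}\label{pair2}
R_1=L-T(\theta),\qquad
R_2=\min\{\gamma(\SNR_2)+R_b,\ \gamma(\beta\SNR_2)+T(\theta)\}
+\delta(\beta,R_a)
\end{equation}
is achievable, with $L$ and $T$ as in (\ref{LT}). The first constraint in
(\ref{pent}) reads $R_1\le L-T(1)$. So for any point of (\ref{pent}) we can
choose $\theta$ by (\ref{choice}), and then (\ref{pair2}) dominates that point.
Time-sharing gives the convex hull.

(a) Take $\theta=1$, $R_a=R_0$ and $R_b=0$ in (\ref{pair2}). The second term of
the minimum is the smaller one, since $\INR_2\le\SNR_2$ gives
\[
T(1)\le\gamma\left(\frac{\overline{\beta}\SNR_2}{1+\beta\SNR_2}\right)
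=\gamma(\SNR_2)-\gamma(\beta\SNR_2).
\]

(b) The pentagon $\mathcal R_{\alpha,\beta}(R_a,R_b)$ of \cite{ZY}, for
$\alpha\in\mathbb R$, is (\ref{pent}) with $\delta(\beta,R_a)$ replaced by
$\eta$ where it is added to $\gamma(\SNR_2)+R_b$, and by $\zeta$ elsewhere.
Here
\begin{gather*}
\eta=\gamma\left(\frac{k}{1+v}\right),\qquad
\zeta=\gamma\left(\frac{k_0}{1+v}\right),\qquad
v=\frac{1+k}{2^{2R_a}-1},\\
k=\frac{\left(1+2\alpha\overline{\beta}
+\alpha^2\overline{\beta}(1+\beta\SNR_2)\right)\INR_2}{1+\SNR_2}.
\end{gather*}
If $R_a=0$, then $\eta=\zeta=\delta(\beta,0)=0$ and there is nothing to prove.
Otherwise, completing the square gives
\[
k-k_0=\frac{\overline{\beta}\,\INR_2\,\big(1+\alpha(1+\beta\SNR_2)\big)^2}
{(1+\SNR_2)(1+\beta\SNR_2)}\ge0,
\]
so $\eta\ge\zeta$. Also $R_a=\gamma((1+k)/v)=\gamma(1/v)+\eta$. Put
\[
R_a'=\gamma\left(\frac{1+k_0}{v}\right)=\gamma(1/v)+\zeta,\qquad
R_b'=R_b+\eta-\zeta .
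\]
These rates are nonnegative and sum to $R_a+R_b$. By (\ref{cf}),
$\delta(\beta,R_a')=\zeta$, and $R_b'+\zeta=R_b+\eta$. So
$\mathcal R_{\alpha,\beta}(R_a,R_b)$ is exactly (\ref{pent}) at
$(\beta,R_a',R_b')$. This confirms the remark in \cite[Appendix D]{ZY} that
decoding $W$ first gives the same rates.

(c) Take $\beta=R_a=0$ and $R_b=R_0$ in (\ref{pent}). The condition
$\INR_2\ge\INR_2^\dagger$ says that $\gamma(\INR_2)\ge\gamma(\SNR_2)+R_0$, so
the pentagon is (\ref{claimed}).

(d) The condition $\INR_2\ge\INR_2^\ddagger$ says that the sum constraint in
(\ref{claimed}) is redundant. The converse follows from Fano's inequality, with
$I(X_1;Y_1)\le n\gamma(\SNR_1)$ and
$I(X_2;Y_2,V)\le n\gamma(\SNR_2)+nR_0$. \hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{ZY} L. Zhou and W. Yu, ``Gaussian Z-interference channel with a relay
link: Achievability region and asymptotic sum capacity,'' \emph{IEEE Trans.
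Inf. Theory}, vol. 58, no. 4, 2012; arXiv:1006.5087.

\bibitem{Carleial} A. B. Carleial, ``Interference channels,'' \emph{IEEE Trans.
Inf. Theory}, vol. 24, no. 1, 1978.

\bibitem{HK} T. S. Han and K. Kobayashi, ``A new achievable rate region for the
interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, no. 1, 1981.

\bibitem{RU} B. Rimoldi and R. Urbanke, ``A rate-splitting approach to the
Gaussian multiple-access channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 42,
no. 2, 1996.

\bibitem{Zhao} Y. Zhao, C. W. Tan, A. S. Avestimehr, S. N. Diggavi, and
G. J. Pottie, ``On the sum-capacity with successive decoding in interference
channels,'' arXiv:1103.0038, 2011.

\bibitem{FS} O. Fawzi and I. Savov, ``Rate-splitting in the presence of
multiple receivers,'' arXiv:1207.0543, 2012.

\bibitem{DS} R. Dabora and S. D. Servetto, ``Broadcast channels with
cooperating decoders,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 12, 2006.

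\bibitem{LSW} N. Le Gouic, Y. Steinberg, and M. Wigger, ``On the optimality of
decode and forward for some cooperative broadcast channels,''
arXiv:2601.08592, 2026.

\bibitem{LGK} N. Liu, D. G\"und\"uz, and W. Kang, ``Capacity results for a
class of deterministic Z-interference channels with unidirectional receiver
conferencing,'' in \emph{Proc. ChinaCom}, 2011.

\bibitem{DOS} H. T. Do, T. J. Oechtering, and M. Skoglund, ``The Gaussian
Z-interference channel with rate-constrained conferencing decoders,'' in
\emph{Proc. IEEE Int. Conf. Commun.}, 2010.

\bibitem{WT} I.-H. Wang and D. N. C. Tse, ``Interference mitigation through
limited receiver cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 5,
2011.

\bibitem{FK} R. K. Farsani and A. K. Khandani, ``Novel outer bounds and
capacity results for the interference channel with conferencing receivers,''
arXiv:1512.05201, 2015.

\bibitem{Sato} H. Sato, ``The capacity of the Gaussian interference channel
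under strong interference,'' \emph{IEEE Trans. Inf. Theory}, vol. 27, no. 6,
1981.

\bibitem{CE} M. H. M. Costa and A. El Gamal, ``The capacity region of the
discrete memoryless interference channel with strong interference,''
\emph{IEEE Trans. Inf. Theory}, vol. 33, no. 5, 1987.

\bibitem{Shannon} C. E. Shannon, ``Certain results in coding theory for noisy
channels,'' \emph{Information and Control}, vol. 1, no. 1, 1957.

\bibitem{Lapidoth} A. Lapidoth, ``Nearest neighbor decoding for additive
non-Gaussian noise channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 5,
1996.

\bibitem{CG} T. M. Cover and A. El Gamal, ``Capacity theorems for the relay
channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 5, 1979.

\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge University Press, 2011.

\end{thebibliography}

\end{document}
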